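\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\rc{\axiomfont{RC}}
\newcommand\sh{\axiomfont{SH}}
\newcommand\ba{\axiomfont{BA}}
\newcommand\oca{\axiomfont{OCA}}
\newcommand\pid{\axiomfont{PID}}
\newcommand\pfa{\axiomfont{PFA}}
\newcommand\ma{\axiomfont{MA}}
\newcommand\fa{\axiomfont{FA}(\mathcal E)}
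\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\M{\mathcal M}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\renewcommand{\H}{\operatorname{H}}

\title{Rado's conjecture without Souslin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We isolate a class of proper notions of forcing whose master conditions can evade countably many prescribed sets.
Starting from a supercompact cardinal, we show that the forcing axiom for this class is compatible with Rado's conjecture.
We deduce that Rado's conjecture is consistent with the conjunction of Souslin's hypothesis, Baumgartner's axiom, the open coloring axiom and the P-ideal dichotomy.
\end{abstract}
\maketitle

\section{Introduction}
Recall that a tree is \emph{special} iff it is the union of countably many antichains.
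Todor\v{c}evi\'c \cite{Tod83} proved that Rado's conjecture on families of intervals in linear orders is consistent relative to a large cardinal,
and that it is equivalent to the following assertion, denoted $\rc$:
\begin{itemize}
\item every nonspecial tree has a nonspecial subtree of size $\aleph_1$.
\end{itemize}

This principle shares several consequences with strong forcing axioms.
For instance, it implies $2^{\aleph_0}\le\aleph_2$ and Chang's conjecture \cite{Tod93}.
Yet it contradicts $\ma_{\aleph_1}$. There are nonspecial trees with no uncountable chains,
and $\ma_{\aleph_1}$ makes all of their subtrees of size $\aleph_1$ special \cite{BMR}.

One is thus led to ask which consequences of $\pfa$ at the level of $\aleph_1$ can coexist with $\rc$.
Two classical test cases are Souslin's hypothesis ($\sh$), asserting that there are no Souslin trees,
and Baumgartner's axiom ($\ba$), asserting that any two $\aleph_1$-dense sets of reals are order-isomorphic.
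Honzik \cite{Hon} observes that both fail in his randomized Mitchell model of $\rc+2^{\aleph_0}=\aleph_2$, as they do in the usual Mitchell model.
He records as open whether this theory is consistent with the way $\pfa$ decides such statements \cite[Question~5.3]{Hon}.
We answer this for $\sh$ and $\ba$. The same model also satisfies the open coloring axiom ($\oca$) and the P-ideal dichotomy ($\pid$),
two principles that are studied alongside $\rc$ in \cite{Tod11}.

\begin{mainthm}\label{thma}
Relative to a supercompact cardinal, it is consistent that $\rc$ holds together with $2^{\aleph_0}=\aleph_2$, $\sh$, $\ba$, $\oca$ and $\pid$.
In particular, Rado's conjecture does not imply the existence of a Souslin tree.
\end{mainthm}

Our starting point is the forcing with which Kostana, Rinot and Shelah \cite[\S4]{KRS} obtained a Kurepa tree on which diamond fails.
Their conditions consist of a working part, a finite chain $\M_p$ of models, and a function $f_p$ whose values must belong to all later models of the chain.
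A master condition for a model is formed by adding the model to the chain while evading a guess that was given in advance.
They iterate such posets with countable support and show that a designated family of trees survives.

In \cite{KRS}, the trees to be protected are prepared beforehand to be independent of one another.
To get $\rc$, we have to protect all nonspecial trees, so no such preparation is available.
Instead, we allow the guess at a model to be much more general.
For subsets $O,O'$ of a poset, write $O\perp O'$ iff every element of $O$ is incompatible with every element of $O'$.

\begin{defn}\label{defthin}
Suppose that $\Q$ is a poset and $M\prec\H_\theta$ is countable, with $\Q\in M$.
A set $O\s\Q$ is \emph{thin over $M$} iff for every family $\Phi\in M$ of subsets of $\Q$ with $O\in\Phi$,
there exists $O'\in\Phi\cap M$ such that $O'\perp O$.
\end{defn}

\begin{defn}\label{defevasive}
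A poset $\Q$ is \emph{evasive} iff the following holds for every large enough regular $\theta$ and every countable $M\prec\H_\theta$ with $\Q\in M$.
For every $p\in\Q\cap M$ and every countable family $\mathcal O$ of sets that are thin over $M$,
there is an $M$-generic condition $q\le p$ such that $\{q\}\perp O$ for all $O\in\mathcal O$.

The axiom $\fa$ asserts that for every evasive $\Q$, every $p\in\Q$ and every family of $\aleph_1$ many dense subsets of $\Q$,
some filter containing $p$ meets all of them.
\end{defn}

Since $\pid$ implies $\sh$ \cite{AT}, Theorem~\ref{thma} follows from the next two results.

\begin{mainthm}\label{thmb}
If $\kappa$ is supercompact, then in some proper forcing extension, $2^{\aleph_0}=\aleph_2=\kappa$, and both $\rc$ and $\fa$ hold.
\end{mainthm}

\begin{mainthm}\label{thmc}
$\fa$ implies $\pid$, $\oca$, $\ba$, and the restriction of $\ma_{\aleph_1}$ to $\sigma$-finite-cc posets.
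\end{mainthm}

The function $f_p$ is what makes Theorem~\ref{thmc} work.
In \cite{KRS} it takes ordinal values, and it ensures that the heights of the models form a club.
Here it stores the guess to be evaded at a model $M$.
The guess is then visible to all later models, so all the points that are added above $M$ are generic over it.

Let us mention the closest earlier work.
Shelah \cite[Chapter~IX]{She} and Schlindwein \cite{Sch} obtained $\sh$ while keeping one Aronszajn tree nonspecial,
and our iteration theorem follows their pattern.
Kuzeljevi\'c and Todor\v{c}evi\'c \cite{KT} did the same for $\pid$, and Krueger \cite{Kru} introduced a forcing axiom relative to such a tree.
We claim no novelty for the compatibility of the above principles with a nonspecial Aronszajn tree.
In that setting the levels are countable, so a node of height $M\cap\omega_1$ belongs to all later models automatically.
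This is false for the wide trees with which $\rc$ is concerned.
In another direction, Zhang \cite{Zha} proved that a fragment of $\pfa$ is compatible with the Baire version of $\rc$, which is strictly weaker than $\rc$.

The posets we use are modifications of Todor\v{c}evi\'c's posets with models as side conditions \cite{Tod89,Tod14}.
The one for $\ba$ also uses the separation idea of \cite{Bau73,ARS}.
Decorating models with sets that later models must contain appears in \cite{Nee}.
Definition~\ref{defevasive} is similar in spirit to the Y-properness of \cite{CZ}.

\subsection{Organization of this paper}
In Section~\ref{sec2}, we characterize nonspecial trees in terms of countable models, relate this to thin sets, and give the first examples of evasive posets.

In Section~\ref{sec3}, we show that countable support iterations of evasive posets specialize no trees, and we prove Theorem~\ref{thmb}.

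In Section~\ref{sec4}, we give a criterion for a poset with side conditions to be evasive, and we apply it three times to prove Theorem~\ref{thmc}.

\section{Warm up}\label{sec2}
Throughout, $\theta$ denotes a large enough regular cardinal, and $q\le p$ means that $q$ is the stronger condition.

\subsection{Nonspecial trees}
A \emph{subtree} is any subset of a tree, with the induced order.
A node of uncountable height lies above a chain of type $\omega_1$, and such a chain is a nonspecial subtree of size $\aleph_1$.
So, for the purpose of $\rc$, we may and do assume that all nodes of our trees have countable height.
We write $t_\downarrow$ for the set of strict predecessors of a node $t$.

\begin{defn}
Suppose that $T$ is a tree and $M\prec\H_\theta$ is countable, with $T\in M$.
A node $t\in T$ \emph{escapes} $M$ iff $t_\downarrow\s M$ and no antichain of $T$ that belongs to $M$ contains $t$.
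\end{defn}

The second part of the next lemma is a form of Todor\v{c}evi\'c's pressing down lemma for trees \cite{Tod81}.

\begin{lemma}\label{escape} Let $T$ be a tree.
\begin{enumerate}
\item If $t$ escapes $M$, and $B\in M$ is a subset of $T$ containing $t$, then there is an $s\in B\cap M$ with $s<_Tt$.
\item If $T$ is nonspecial, then for every $a\in\H_\theta$, there are a countable $M\prec\H_\theta$ containing $T$ and $a$, and a node that escapes $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The minimal elements of $B$ form an antichain that belongs to $M$. So $t$ is not minimal in $B$, and we know that $t_\downarrow\s M$.

(2) Fix Skolem functions for $\H_\theta$, and let $M_t$ be the hull of $\{T,a\}\cup t_\downarrow$.
Suppose that no node $t$ escapes $M_t$. We shall show that $T$ is special.

For a node $t$ of successor height, let $r(t)$ be its immediate predecessor.
For a node $t$ of nonzero limit height, $M_t=\bigcup_{s<_Tt}M_s$, so we may pick $r(t)<_Tt$ such that $t$ lies in an antichain belonging to $M_{r(t)}$.
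Each fiber of $r$ is covered by countably many antichains.
Hence there is a map $c:\dom(r)\to\omega$ that assigns different values to any two distinct comparable nodes of the same fiber.

Given $t\in T$, apply $r$ repeatedly to get $t=t_0>_T\cdots>_Tt_k$ with $t_k$ minimal, and color $t$ by $\langle c(t_i)\mid i<k\rangle$.
Suppose that $s<_Tt$ get the same color. Then $s_k=t_k$, whereas $s_0\neq t_0$.
Let $i$ be the largest index with $s_i\ne t_i$.
The nodes $s_i$ and $t_i$ are comparable, lie in the same fiber, and satisfy $c(s_i)=c(t_i)$. This is a contradiction.
So the countably many color classes are antichains.
\end{proof}

\subsection{Evasive posets}
Taking $\mathcal O=\emptyset$ in Definition~\ref{defevasive}, we see that evasive posets are proper.

\begin{remark}\label{local}
Whether a model $M$ satisfies the requirement of Definition~\ref{defevasive} depends only on its intersection with
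$Z:=\Q\cup\mathcal P(\Q)\cup\mathcal P(\mathcal P(\Q))$.
So $\Q$ is evasive iff a certain subset of $[Z]^{\le\aleph_0}$, definable from $\Q$, contains a club.
As with properness, it follows that it suffices to verify the requirement for club many $M\prec\H_\theta$, for a single large $\theta$.
It also follows that being evasive is absolute between transitive models with the same $\H_\theta$.
\end{remark}

\begin{prop}\label{closed} Every $\sigma$-closed poset is evasive.
\end{prop}
\begin{proof}
Let $\Q$, $M$, $p$ and $\mathcal O$ be as in Definition~\ref{defevasive}, with $\Q$ being $\sigma$-closed.
We claim that for all $p'\in\Q\cap M$ and $O\in\mathcal O$, there is a $p''\le p'$ in $M$ with $\{p''\}\perp O$.
Let $\Phi\in M$ be the family of all subsets of $\Q$ that have an element compatible with $p'$.
If $O\notin\Phi$, take $p'':=p'$.
Otherwise, find $O'\in\Phi\cap M$ with $O'\perp O$, and let $p''\in M$ be a common extension of $p'$ and an element of $O'$.

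We can thus build a decreasing $\omega$-sequence in $\Q\cap M$, starting with $p$, that enters each dense open set in $M$ and takes care of each $O\in\mathcal O$.
Any lower bound of this sequence is as sought.
\end{proof}

A poset is \emph{$\sigma$-finite-cc} iff it is the union of countably many sets, none of which contains an infinite antichain.
Honzik \cite[Theorem~3.3]{Hon} proved that such posets specialize no trees. The following is the form of his theorem that we need.

\begin{prop}\label{finitecc} Every $\sigma$-finite-cc poset is evasive.
\end{prop}
\begin{proof}
Let $\langle L_n\mid n<\omega\rangle\in M$ witness that $\Q$ is $\sigma$-finite-cc.
As $\Q$ is ccc, all conditions are $M$-generic. So it suffices to show that every set $O$ that is thin over $M$ is empty.

Suppose that $O\cap L_n\ne\emptyset$. We recursively choose sets $O_k\in M$ with $O_k\perp O$.
At step $k$, apply thinness to the family of all $O'\s\Q$ that meet $L_n$ and satisfy $O'\perp O_j$ for every $j<k$, and let $O_k$ be the outcome.
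Picking one element from each $O_k\cap L_n$, we get an infinite antichain in $L_n$. This is a contradiction.
\end{proof}

The next lemma connects thin sets with trees.

\begin{lemma}\label{onestep}
Suppose that $\Q$ is evasive, $T$ is a tree, $M\prec\H_\theta$ is a countable model containing both, and $t\in T$ escapes $M$.
Then every $p\in\Q\cap M$ has an $M$-generic extension forcing that $t$ escapes $M[\dot G]$.
\end{lemma}
\begin{proof}
For a name $\dot A\in M$ for an antichain of $T$ and for $s\in T$, put
$$O(\dot A,s):=\{r\in\Q\mid r\Vdash s\in\dot A\}.$$
We verify that $O(\dot A,t)$ is thin over $M$.
Given $\Phi\in M$ with $O(\dot A,t)\in\Phi$, the set $\{s\in T\mid O(\dot A,s)\in\Phi\}$ belongs to $M$ and contains $t$.
By Lemma~\ref{escape}(1), it contains some $s<_Tt$ from $M$.
Then $O(\dot A,s)\in\Phi\cap M$. As $\dot A$ names an antichain, $O(\dot A,s)\perp O(\dot A,t)$.

Now let $q\le p$ be an $M$-generic condition with $\{q\}\perp O(\dot A,t)$ for each of the countably many names $\dot A$ as above.
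Then $q\Vdash t\notin\dot A$ for all of them, as sought.
\end{proof}

\section{Rado's conjecture with a forcing axiom}\label{sec3}

\begin{thm}\label{iteration}
Suppose that $(\langle\PP_\alpha\mid\alpha\le\gamma\rangle,\langle\dot\Q_\alpha\mid\alpha<\gamma\rangle)$ is a countable support iteration of evasive posets.
Then $\PP_\gamma$ is proper, and every nonspecial tree remains nonspecial in $V^{\PP_\gamma}$.
\end{thm}
\begin{proof}
The iterands are proper, hence so is $\PP_\gamma$.
Towards a contradiction, suppose that $T$ is nonspecial, and yet some $p^*\in\PP_\gamma$ forces that $T$ is covered by a sequence $\langle\dot B_n\mid n<\omega\rangle$ of antichains.
By Lemma~\ref{escape}(2), fix a countable $M\prec\H_\theta$ containing all of these objects, and a node $t$ that escapes $M$.
For $\alpha\in M\cap(\gamma+1)$, say that $q\in\PP_\alpha$ is \emph{good} iff it is $M$-generic and forces that $t$ escapes $M[\dot G_\alpha]$.

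\begin{claim}
Suppose that $\alpha\le\beta$ are in $M\cap(\gamma+1)$, $q\in\PP_\alpha$ is good, and $\dot p$ is a $\PP_\alpha$-name such that
$$q\Vdash``\dot p\in\PP_\beta\cap M\text{ and }\dot p\restriction\alpha\in\dot G_\alpha".$$
Then there is a good $q'\in\PP_\beta$ such that $q'\restriction\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta$.
\end{claim}
\begin{proof}
We follow the usual proof of preservation of properness \cite[\S2]{Abr}, by induction on $\beta$. We may assume that $\alpha<\beta$.

Suppose that $\beta=\delta+1$. Apply the induction hypothesis to $\delta$ and $\dot p\restriction\delta$, obtaining a good $q^*\in\PP_\delta$.
Whenever $G_\delta$ is a generic filter containing $q^*$, the node $t$ escapes $M[G_\delta]$, and this model contains $\Q_\delta$ and $p(\delta)$.
Let $q'$ extend $q^*$ by a name for the condition that Lemma~\ref{onestep} provides below $p(\delta)$.

Suppose that $\beta$ is a limit. Fix an increasing sequence $\langle\alpha_n\mid n<\omega\rangle$, cofinal in $M\cap\beta$, with $\alpha_0=\alpha$.
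Let $\langle D_n\mid n<\omega\rangle$ list the dense open subsets of $\PP_\beta$ in $M$,
and let $\langle\dot A_n\mid n<\omega\rangle$ list the $\PP_\beta$-names in $M$ for antichains of $T$.
Starting with $q_0:=q$ and $\dot p_0:=\dot p$, we construct good conditions $q_n\in\PP_{\alpha_n}$ and $\PP_{\alpha_n}$-names $\dot p_n$ such that
$$q_n\Vdash``\dot p_n\in\PP_\beta\cap M\text{ and }\dot p_n\restriction\alpha_n\in\dot G_{\alpha_n}".$$

Given $q_n$ and $\dot p_n$, work in $V[G]$ for a $\PP_{\alpha_n}$-generic $G$ containing $q_n$.
By genericity of $q_n$, we have $M[G]\cap\PP_\beta=M\cap\PP_\beta$,
and there is a $p'\le p_n$ in $D_n\cap M$ with $p'\restriction\alpha_n\in G$.
The following set belongs to $M[G]$:
$$B:=\{s\in T\mid\exists r\le p'\,(r\restriction\alpha_n\in G\text{ and }r\Vdash_{\PP_\beta}s\in\dot A_n)\}.$$
If $t\notin B$, let $p_{n+1}:=p'$.
If $t\in B$, then, as $t$ escapes $M[G]$, Lemma~\ref{escape}(1) gives an $s<_Tt$ in $B\cap M[G]$.
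In this case, let $p_{n+1}\in M$ be a witness $r$ to $s\in B$.
In both cases:
\begin{itemize}
\item[$(*)$] no $r\le p_{n+1}$ with $r\restriction\alpha_n\in G$ forces that $t\in\dot A_n$.
\end{itemize}
Back in $V$, let $\dot p_{n+1}$ be a name for this condition.
Apply the induction hypothesis to $q_n$ and $\dot p_{n+1}\restriction\alpha_{n+1}$, obtaining a good $q_{n+1}\in\PP_{\alpha_{n+1}}$ with $q_{n+1}\restriction\alpha_n=q_n$.

Let $q'\in\PP_\beta$ be the union of the $q_n$'s, trivially extended.
The $p_n$'s are forced to be decreasing and to have their supports contained in $M$.
So, as in \cite[\S2]{Abr}, $q'$ forces that $\dot p_n\in\dot G_\beta$ for all $n$.
It follows that $q'$ is $M$-generic. By $(*)$, it forces that $t\notin\dot A_n$ for all $n$. That is, $q'$ is good.
\end{proof}

By the claim with $\alpha=0$ and $\beta=\gamma$, some good condition forces that $p^*\in\dot G_\gamma$.
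It then forces that $t$ lies in none of the $\dot B_n$'s. This is a contradiction.
\end{proof}

We shall apply the preceding to tails of an iteration, by means of the factor lemma.

\begin{fact}[{see \cite[\S5]{Bau83}}]\label{factor}
Suppose that $(\langle\PP_\alpha\mid\alpha\le\gamma\rangle,\langle\dot\Q_\alpha\mid\alpha<\gamma\rangle)$ is a countable support iteration of proper posets, $\beta<\gamma$, and $G_\beta$ is $\PP_\beta$-generic.
Then in $V[G_\beta]$, the quotient $\PP_\gamma/G_\beta$ is equivalent to a countable support iteration of the posets $\dot\Q_\alpha$, for $\beta\le\alpha<\gamma$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thmb}]
We use Baumgartner's iteration for $\pfa$ (see \cite[Chapter~31]{Jec}), restricted to evasive posets.
Let $\ell:\kappa\to V_\kappa$ be a Laver function.
Let $\PP_\kappa$ be the countable support iteration in which $\dot\Q_\alpha$ is $\ell(\alpha)$ whenever the latter is a $\PP_\alpha$-name for an evasive poset, and is trivial otherwise.
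Then $\PP_\kappa$ is a proper $\kappa$-cc subset of $V_\kappa$.
By Propositions \ref{closed} and \ref{finitecc}, for unboundedly many $\alpha<\kappa$ we add a Cohen real, and for unboundedly many $\alpha<\kappa$ we collapse $\alpha$ to $\omega_1$.
So, letting $G$ be $\PP_\kappa$-generic, $2^{\aleph_0}=\aleph_2=\kappa$ holds in $V[G]$.

Suppose that $\mu\ge\kappa$, and that $j:V\to W$ has critical point $\kappa$, with $j(\kappa)>\mu$ and ${}^\mu W\s W$.
In $W$, $j(\PP_\kappa)$ is a countable support iteration of evasive posets that has $\PP_\kappa$ as an initial segment.
The model $W[G]$ is closed under $\mu$-sequences in $V[G]$.
Whenever $K$ is generic over $V[G]$ for $j(\PP_\kappa)/G$, the embedding lifts to $j:V[G]\to W[G][K]$.

To verify $\fa$, let $\Q\in V[G]$ be evasive, let $p\in\Q$, and let $\langle D_i\mid i<\omega_1\rangle$ be dense subsets of $\Q$.
We may assume that the underlying set of $\Q$ is an ordinal.
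Fix a name $\dot\Q$ for $\Q$ that is forced to be evasive.
Choose $j$ as above, for a large enough $\mu$, with $j(\ell)(\kappa)=\dot\Q$.
By Remark~\ref{local}, $\dot\Q$ names an evasive poset in $W$, so it is the $\kappa^{\text{th}}$ iterand of $j(\PP_\kappa)$.
Choose $K$ so that the $\Q$-generic filter $h$ that it induces contains $p$.
Then $j[h]$ belongs to $W[G][K]$, and generates a filter on $j(\Q)$ that contains $j(p)$ and meets $j(D_i)$ for every $i<\omega_1$.
By elementarity, the required filter exists in $V[G]$.

To verify $\rc$, let $T\in V[G]$ be a nonspecial tree of size greater than $\aleph_1$.
We may assume that its underlying set is a cardinal $\mu\ge\kappa$. Choose $j$ and $K$ as above for this $\mu$.
Then $T$ belongs to $W[G]$ and is nonspecial there.
By Fact~\ref{factor} and Theorem~\ref{iteration}, applied in $W[G]$, it is nonspecial in $W[G][K]$.
The map $j\restriction\mu$ belongs to $W$, and it is an isomorphism from $T$ onto a subtree of $j(T)$.
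As $\mu<j(\kappa)=(\aleph_2)^{W[G][K]}$, the model $W[G][K]$ satisfies that $j(T)$ has a nonspecial subtree of size $\aleph_1$.
By elementarity, $T$ has such a subtree in $V[G]$.
\end{proof}

\section{Evasion with side conditions}\label{sec4}
In view of Proposition~\ref{finitecc}, to prove Theorem~\ref{thmc} it remains to derive $\pid$, $\oca$ and $\ba$ from $\fa$.
The three posets we use have a common form.

\subsection{A criterion}
Fix a set $X$, whose elements we call \emph{points}, and a parameter $a$ describing some structure on $X$.
Fix a regular uncountable $\lambda$ such that $a,\mathcal P(X)\in\H_\lambda$.
In this section, a \emph{model} is a countable elementary submodel of $\H_\lambda$ that contains $X$ and $a$.
Every countable element of a model is a subset of it.
A model $N$ is a \emph{limit} iff each of its elements belongs to some model $N'\in N$.

\begin{defn}
A \emph{frame} is a triple $p=(x_p,\M_p,f_p)$ such that:
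\begin{enumerate}
\item $\M_p$ is a finite $\in$-chain of models;
\item $x_p$ and $f_p$ are functions into $X$ and $\H_\lambda$, respectively, and $\M_p$ is the disjoint union of their domains;
\item every model in $\dom(f_p)$ is a limit;
\item for every $N\in\M_p$, the following triple belongs to $N$:
$$p\restriction N:=(x_p\restriction N,\ \M_p\cap N,\ f_p\restriction N).$$
\end{enumerate}
Inclusions and unions of frames are taken coordinatewise.
We say that $q$ \emph{end-extends} $p$ iff $q\supseteq p$ and every model in $\M_p$ belongs to every model in $\M_q\setminus\M_p$.
In this case, $\vec x(q/p)$ denotes the sequence of points $x_q(N)$, for $N\in\dom(x_q)\setminus\M_p$, listed in the $\in$-increasing order of the models.
\end{defn}

Note that if $M\in\M_q$, and $r\in M$ is a frame that end-extends $q\restriction M$, then $r\cup q$ is a frame.

Let $\Q$ be a poset of frames in which $q\le p$ implies $q\supseteq p$.
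Call a countable $M^*\prec\H_\theta$ \emph{suitable} iff it contains $\Q$, $\H_\lambda$, $X$ and $a$.
For such an $M^*$, the set $M:=M^*\cap\H_\lambda$ is a limit model, and $\Q\cap M^*=\Q\cap M$.

\begin{lemma}\label{criterion}
Suppose that the following two hold for every suitable $M^*$, where $M:=M^*\cap\H_\lambda$.
\begin{enumerate}
\item[(i)] For all $p\in\Q\cap M$ and $z\in\H_\lambda$, the frame $(x_p,\M_p\cup\{M\},f_p\cup\{(M,z)\})$ is a condition extending $p$.
\item[(ii)] Suppose that $q\in\Q$ and $M\in\dom(f_q)$. Write $\bar q:=q\restriction M$ and $\vec x:=\vec x(q/\bar q)$.
Suppose that $\vec x\in F\s X^n$, and that $F$ belongs to every model of $\M_q$ above $M$.
Then there is a family $\Psi\in M^*$ of subsets of $X^n$ such that $F\in\Psi$, and every $F'\in\Psi\cap M^*$ has an element $\vec y\in M$ with the following property:
every $r\in\Q\cap M$ that end-extends $\bar q$ and satisfies $\vec x(r/\bar q)=\vec y$ is compatible with $q$.
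\end{enumerate}
Then $\Q$ is evasive. In addition, for $M^*$ and $M$ as above, every $p\in\Q$ with $M\in\dom(f_p)$ is $M^*$-generic.
\end{lemma}
\begin{proof}
For $O\s\Q$, let $O^\downarrow$ be the set of conditions that extend some element of $O$.
For a frame $\bar q$ and $n<\omega$, put
$$F(O,\bar q,n):=X^n\cap\{\vec x(r/\bar q)\mid r\in O^\downarrow\text{ and }r\text{ end-extends }\bar q\}.$$
Fix a suitable $M^*$, and let $M:=M^*\cap\H_\lambda$.

\begin{claim}\label{generic} Every $p\in\Q$ with $M\in\dom(f_p)$ is $M^*$-generic.
\end{claim}
\begin{proof}
Let $D\in M^*$ be dense and open, and let $q\le p$ be in $D$. Define $\bar q$ and $\vec x$ as in (ii), and let $n$ be the length of $\vec x$.
The set $F:=F(D,\bar q,n)$ contains $\vec x$. It belongs to $M$, and hence to all models above $M$.
Apply (ii) with $F':=F$ to get $\vec y\in F\cap M$.
By elementarity, some $r\in D\cap M^*$ witnesses that $\vec y\in F$, and this $r$ is compatible with $q$.
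\end{proof}

Now let $p\in\Q\cap M$, and let $\mathcal O$ be a countable family of sets that are thin over $M^*$.
The set
$$z:=\{F(O,\bar q,n)\mid O\in\mathcal O,\ \bar q\in M\text{ is a frame},\ n<\omega\}$$
is a countable subset of $\H_\lambda$, so it belongs to $\H_\lambda$.
Let $p'\le p$ be the condition given by (i) for this $z$. By Claim~\ref{generic}, it is $M^*$-generic.

\begin{claim} $\{p'\}\perp O$ for every $O\in\mathcal O$.
\end{claim}
\begin{proof}
Suppose not, and fix $O\in\mathcal O$ and $q\le p'$ in $O^\downarrow$.
Define $\bar q$, $\vec x$ and $n$ as before. Then $F:=F(O,\bar q,n)$ contains $\vec x$, and $F\in z=f_q(M)$.
Every model of $\M_q$ above $M$ has the countable set $z$ as an element, and hence it has $F$ as an element.
So we may let $\Psi$ be given by (ii).

The family $\Phi:=\{O'\s\Q\mid F(O',\bar q,n)\in\Psi\}$ belongs to $M^*$, and $O\in\Phi$.
As $O$ is thin, there is an $O'\in\Phi\cap M^*$ with $O'\perp O$.
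Then $F':=F(O',\bar q,n)$ is in $\Psi\cap M^*$. Let $\vec y\in F'\cap M$ be as in (ii).
By elementarity, some $r\in(O')^\downarrow\cap M^*$ witnesses that $\vec y\in F'$.
Then $r$ is compatible with $q$, contradicting $O'\perp O$.
\end{proof}
By Remark~\ref{local}, this shows that $\Q$ is evasive.
\end{proof}

In each of the three applications, Clause~(i) is immediate from the definition of the poset.
When verifying Clause~(ii), we use its notation, write $\vec x=\langle x_i\mid i<n\rangle$,
and let $N_0\in\cdots\in N_{n-1}$ be the models above $M$ for which $x_q(N_i)=x_i$. Thus, for every $i<n$:
\begin{equation}\label{visible}
M\s N_i,\qquad F\in N_i,\qquad\vec x\restriction i\in N_i.
\end{equation}
For $E\s X^{i+1}$ and $\vec y\in X^i$, we write $E_{\vec y}:=\{y\in X\mid\vec y{}^\smallfrown\langle y\rangle\in E\}$.

\subsection{P-ideals}
Let $\mathcal I$ be an ideal of countable subsets of a set $X$ that contains all the finite subsets.
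It is a \emph{P-ideal} iff for every countable $\mathcal J\s\mathcal I$, some element of $\mathcal I$ almost contains every element of $\mathcal J$.
A subset of $X$ is \emph{orthogonal} iff it has no infinite subset in $\mathcal I$.
The principle $\pid$ \cite{AT,Tod00} asserts that for every P-ideal $\mathcal I$ on any set $X$,
either $X$ is a countable union of orthogonal sets, or there is an uncountable $Y\s X$ all of whose countable subsets are in $\mathcal I$.

\begin{thm} $\fa$ implies $\pid$.
\end{thm}
\begin{proof}
Suppose that the first alternative fails for $\mathcal I$, and take $a:=\mathcal I$.
For each model $N$, fix $b_N\in\mathcal I$ that almost contains every element of $\mathcal I\cap N$.
Let $\Q$ consist of all frames $p$ such that, for every $N\in\dom(x_p)$, the point $x_p(N)$ lies in no orthogonal set belonging to $N$.
Let $q\le p$ iff $q\supseteq p$ and
$$x_q(N')\in b_N\quad\text{whenever }N\in\M_p\text{ and }N'\in(\dom(x_q)\setminus\dom(x_p))\cap N.$$
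This relation is transitive. Singletons are orthogonal, so $x_p(N)\notin N$, and hence $x_p$ is injective.

\begin{claim} $\Q$ is evasive.
\end{claim}
\begin{proof}
We verify Clause~(ii). For $E\s X^{i+1}$, put
$$\partial E:=\{\vec y\in X^i\mid E_{\vec y}\text{ is not orthogonal}\}.$$
Let $\Psi$ be the family of all $F'\s X^n$ such that the empty sequence is in $\partial^nF'$. Then $\Psi\in M^*$.

We show by downward induction on $i\le n$ that $\vec x\restriction i\in\partial^{n-i}F$. This is given for $i=n$.
If $\vec x\restriction(i+1)$ is in $E:=\partial^{n-i-1}F$, then $E_{\vec x\restriction i}$ contains $x_i$, and it belongs to $N_i$ by \eqref{visible}.
So it is not orthogonal, and $\vec x\restriction i\in\partial E$. The case $i=0$ says that $F\in\Psi$.

Next, let $F'\in\Psi\cap M^*$, and put $b:=\bigcap\{b_N\mid N\in\M_q\setminus M\}$.
Every element of $\mathcal I\cap M$ is almost contained in $b$.
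We recursively choose $y_i\in b\cap M$ such that $\langle y_0,\ldots,y_i\rangle\in\partial^{n-i-1}F'$.
At step $i$, the set of points satisfying the last requirement belongs to $M$ and is not orthogonal.
So it has an infinite subset in $\mathcal I\cap M$. That subset is contained in $M$ and meets $b$.

Then $\vec y:=\langle y_i\mid i<n\rangle$ is in $F'\cap M$. Let $r$ be as in (ii), so that $r\cup q\in\Q$.
No model of $\M_q\setminus M$ belongs to a model of $\M_r$, and hence $r\cup q\le r$.
The models of $\M_r\setminus\M_q$ lie above those of $\M_{\bar q}$, and their points are in $b$. Hence $r\cup q\le q$.
\end{proof}

For each $\alpha<\omega_1$, the following set is dense:
$$D_\alpha:=\{p\in\Q\mid\exists N\in\dom(x_p)\,(\alpha\in N)\}.$$
Indeed, given $p$, put on top of it a model $N$ containing $p$ and $\alpha$, along with a point that avoids the countably many orthogonal sets in $N$.
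Let $h$ be a filter meeting every $D_\alpha$. Then $Y:=\bigcup_{p\in h}\im(x_p)$ is uncountable.

Let $Y_0\s Y$ be countable. For each $y\in Y_0$, fix $p_y\in h$ and $N_y$ with $x_{p_y}(N_y)=y$.
Pick $p\in h$ and $N\in\M_p$ such that $N\cap\omega_1>N_y\cap\omega_1$ for all $y\in Y_0$.
By considering a common extension of $p$ and $p_y$, we see that $N_y\in N$, and that $y\in\im(x_p)$ or $y\in b_N$.
So $Y_0\s\im(x_p)\cup b_N$, and hence $Y_0\in\mathcal I$.
\end{proof}

\subsection{Open graphs}
An \emph{open graph} on a space $X$ is a symmetric irreflexive relation that is open in $X^2$.
The principle $\oca$ \cite{Tod89} asserts that for every open graph on a separable metrizable space $X$,
either $X$ is a countable union of independent sets, or there is an uncountable clique.

\begin{thm} $\fa$ implies $\oca$.
\end{thm}
\begin{proof}
Suppose that the first alternative fails for an open graph $R$ on $X$. Let $a$ consist of $R$ and a countable base for $X$.
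Let $\Q$ consist of all frames $p$ such that:
\begin{itemize}
\item for every $N\in\dom(x_p)$, the point $x_p(N)$ lies in no independent set belonging to $N$;
\item $\im(x_p)$ is a clique.
\end{itemize}
The ordering is reverse inclusion. As before, $x_p(N)\notin N$, so $x_p$ is injective.

\begin{claim} $\Q$ satisfies the hypotheses of Lemma~\ref{criterion}.
\end{claim}
\begin{proof}
We verify Clause~(ii). Pick basic open sets $V_i\ni x_i$ such that $V_i\times V_j\s R$ whenever $i\ne j$.
Put $F^n:=F\cap\prod_{i<n}V_i$.
By downward recursion on $i<n$, we choose basic open sets $U_i\s V_i$, all of whose points are adjacent to $x_i$, in such a way that $\vec x\restriction i$ belongs to
$$F^i:=\{\vec y\in X^i\mid(F^{i+1})_{\vec y}\cap U_i\ne\emptyset\}.$$

Suppose that $F^{i+1}$ has been defined and contains $\vec x\restriction(i+1)$.
It is definable from $F$ and finitely many basic open sets. So, by \eqref{visible}, the set $Y:=(F^{i+1})_{\vec x\restriction i}$ belongs to $N_i$.
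Also, $x_i\in Y\s V_i$.
The points of $Y$ that have no neighbor in $Y$ form an independent set belonging to $N_i$. Hence $x_i$ has a neighbor $y\in Y$.
As $R$ is open, we may let $U_i\s V_i$ be a basic neighborhood of $y$ consisting of neighbors of $x_i$.

At the end, the empty sequence is in $F^0$, which implies that $F$ meets $\prod_{i<n}U_i$.
Let $\Psi\in M^*$ be the family of all subsets of $X^n$ that meet this product.
Given $F'\in\Psi\cap M^*$, pick $\vec y\in F'\cap\prod_{i<n}U_i$ in $M$.
Each $y_i$ is adjacent to each $x_j$. So, for every $r$ as in (ii), the frame $r\cup q$ is a condition.
\end{proof}

Fix a suitable $M^*$, and let $M:=M^*\cap\H_\lambda$.
Pick a model $N$ with $M\in N$, and a point $x$ that avoids all independent sets in $N$.
Let $p$ be the condition with $\M_p=\{M,N\}$, $f_p=\{(M,\emptyset)\}$ and $x_p=\{(N,x)\}$.
Let $\dot Y\in M^*$ name the set of all points that appear in the generic filter.
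By Lemma~\ref{criterion}, $p$ is $M^*$-generic, so it forces that $x\in\dot Y\setminus M^*[\dot G]$.
It thus forces that $\dot Y$ is uncountable.

Distinct models of an $\in$-chain have distinct intersections with $\omega_1$.
So, for each $\alpha<\omega_1$, the set of conditions $q$ for which some model in $\dom(x_q)$ contains $\alpha$ is dense below $p$.
Apply $\fa$ to get a filter that contains $p$ and meets all of these sets. The points that appear in it form an uncountable clique.
\end{proof}

\subsection{Dense sets of reals}
A set of reals is \emph{$\aleph_1$-dense} iff it has exactly $\aleph_1$ many elements in every nonempty open interval.
To get $\ba$, we must deal with every element of two such sets, including the elements over which we have no control.
So we match each of them with a real that is generic over it.

\begin{thm} $\fa$ implies $\ba$.
\end{thm}
\begin{proof}
Let $A_0$ and $A_1$ be $\aleph_1$-dense. Put $X:=A_0\times A_1$ and $a:=(A_0,A_1)$.
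Write $x(0),x(1)$ for the coordinates of a point $x$.
Say that two points $x,y$ are \emph{concordant} iff $(x(0)-y(0))\cdot(x(1)-y(1))>0$.
Let $\Q$ consist of all frames $p$ such that:
\begin{enumerate}
\item[(a)] for all $N\ne N'$ in $\dom(x_p)$, the points $x_p(N)$ and $x_p(N')$ are concordant;
\item[(b)] for every $N\in\dom(x_p)$, exactly one coordinate of $x_p(N)$ belongs to $N$;
\item[(c)] for all $K\in\dom(f_p)$ and $x\in\im(x_p)$, we have $x(0)\in K$ iff $x(1)\in K$.
\end{enumerate}
The ordering is reverse inclusion.

\begin{claim} $\Q$ is evasive.
\end{claim}
\begin{proof}
We verify Clause~(ii). For $i<n$, let $e_i<2$ be such that $x_i(e_i)\in N_i$, and put $e_i':=1-e_i$.
Then $x_i(e'_i)\notin N_i$. As $M\s N_i$, Clause~(c) implies that neither coordinate of $x_i$ is in $M$.
Pick rational open boxes $V_i\ni x_i$ such that, whenever $i\neq j$, every point of $V_i$ is concordant with $x_j$.

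We shall choose rationals $c_i<x_i(e'_i)<d_i$. Once these are chosen, for $E\s X^{i+1}$,
we let $\partial_iE$ be the set of all $\vec y\in X^i$ for which there are $y^-,y^+\in E_{\vec y}\cap V_i$ such that
\begin{equation}\label{twosided}
y^-(e_i)=y^+(e_i),\qquad y^-(e_i')<c_i,\qquad y^+(e_i')>d_i.
\end{equation}
Put $F^n:=F$. The choice is made by downward recursion on $i<n$, so that $\vec x\restriction i$ belongs to $F^i:=\partial_iF^{i+1}$.
Suppose that $F^{i+1}$ has been defined and contains $\vec x\restriction(i+1)$. Consider
$$Y:=\{y(e_i')\mid y\in(F^{i+1})_{\vec x\restriction i}\cap V_i\text{ and }y(e_i)=x_i(e_i)\}.$$
By \eqref{visible} and the choice of $e_i$, we have $Y\in N_i$.
As $x_i(e_i')\in Y\setminus N_i$, this real is neither the least nor the greatest element of $Y$.
So we may choose $c_i<x_i(e'_i)<d_i$ such that $Y$ has an element below $c_i$ and an element above $d_i$. This ensures that $\vec x\restriction i\in F^i$.

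Let $\Psi$ be the family of all $F'\s X^n$ such that the empty sequence is in $\partial_0\cdots\partial_{n-1}F'$.
We have just shown that $F\in\Psi$. The operations $\partial_i$ are defined from $X$ and finitely many rational parameters, so $\Psi\in M^*$.

Given $F'\in\Psi\cap M^*$, we recursively choose $y_i\in V_i\cap M$, concordant with $x_i$, such that $\langle y_0,\ldots,y_i\rangle\in\partial_{i+1}\cdots\partial_{n-1}F'$.
At step $i$, elementarity provides two points $y^-,y^+\in V_i\cap M$ that satisfy the last requirement as well as \eqref{twosided}.
Their common coordinate $y^-(e_i)$ is in $M$, so it differs from $x_i(e_i)$.
Let $y_i:=y^-$ if $y^-(e_i)<x_i(e_i)$, and let $y_i:=y^+$ otherwise. In both cases, $y_i$ is concordant with $x_i$.

Then $\vec y:=\langle y_i\mid i<n\rangle$ is in $F'\cap M$, and each $y_i$ is concordant with each $x_j$.
So, for every $r$ as in (ii), the frame $r\cup q$ satisfies (a) and (b).
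As for (c), the models of $\M_r$ are subsets of $M$, so they contain neither coordinate of any $x_j$.
The models of $\M_q\setminus M$ include $M$, so they contain both coordinates of every point of $r$.
Thus $r\cup q$ is a condition.
\end{proof}

\begin{claim} For all $e<2$ and $u\in A_e$, the set of $p\in\Q$ such that $x(e)=u$ for some $x\in\im(x_p)$ is dense.
\end{claim}
\begin{proof}
By symmetry, assume that $e=0$. Let $p$ be a condition outside this set.
By (a), there is a rational open interval $J\ne\emptyset$ such that, for every $v\in J$, the pair $(u,v)$ is concordant with all points of $p$.

Suppose first that some model in $\dom(f_p)$ contains $u$, and let $K$ be the least such model.
As $K$ is a limit, there is a model $N\in K$ that contains $u$ and $p\restriction K$.
As $A_1\cap J$ is uncountable, elementarity provides a $v\in A_1\cap J$ that lies in $K\setminus N$.
If no model in $\dom(f_p)$ contains $u$, let $N$ be any model that contains $u$ and $p$, and pick $v\in(A_1\cap J)\setminus N$.

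In both cases, adding $N$ to $p$ with the point $(u,v)$ yields a frame satisfying (a) and (b).
The models of $\dom(f_p)$ below $N$ contain neither $u$ nor $v$, and those above $N$ contain both. So (c) holds as well.
\end{proof}

By $\fa$, some filter meets the $\aleph_1$ many dense sets of the last claim.
The points that appear in it form the graph of an order-isomorphism from $A_0$ onto $A_1$.
\end{proof}

This completes the proof of Theorem~\ref{thmc}, and hence that of Theorem~\ref{thma}.

\subsection{Ramifications}
Martin's axiom for $\sigma$-finite-cc posets covers all $\sigma$-linked posets, so it makes $\mathfrak p$ and the additivity of Lebesgue measure greater than $\aleph_1$.
By a theorem of Todor\v{c}evi\'c (see \cite{Tod11}), $\pid$ together with $\mathfrak p>\aleph_1$ implies that there are no S-spaces. We thus get the following.

\begin{cor}
Relative to a supercompact cardinal, $\rc$ is consistent with the assertion that every regular hereditarily separable space is Lindel\"of.\qed
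\end{cor}

Our method does not yield the stronger form of Souslin's hypothesis, in which all Aronszajn trees are special.

\begin{prop}
In the model of Theorem~\ref{thmb}, there is a nonspecial Aronszajn tree.
\end{prop}
\begin{proof}
At some stage of the iteration we add a Cohen subset of $\omega_1$, so that $\diamondsuit$ holds in the next intermediate model.
By a theorem of Baumgartner (see \cite{Dev}), that model has a nonspecial Aronszajn tree $T$ that admits a strictly increasing map into the reals.
This map prevents $T$ from acquiring an uncountable chain as long as $\omega_1$ is preserved.
By Fact~\ref{factor} and Theorem~\ref{iteration}, $T$ remains nonspecial in the final model.
\end{proof}

\begin{question} Does $\rc$ imply the existence of a nonspecial Aronszajn tree?
\end{question}

\end{document}
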